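# Nottingham algebras in every odd characteristic: diamond distances and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the thin Lie algebras of odd characteristic $p$ whose second diamond has degree $q\ge5$, a power of $p$. The diamond distance theorem of Avitabile and Mattarei extends to $p=3$ and to $q=5$, with exactly one exception for each such $q$. In every odd characteristic we also find an infinite family missing from the 2026 classification for $p>3$, $q>5$.

## 1. Results

An infinite-dimensional graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ is *thin* if $\dim L_1=2$ and $[z,L_1]=L_{i+1}$ for every nonzero $z\in L_i$. Its two-dimensional components are *diamonds*.

Throughout, the field $F$ has odd characteristic $p$, and $q\ge5$ is a power of $p$. We call $L$ a *Nottingham algebra* if it is thin with second diamond $L_q$. The letter $r$ denotes a power of $p$, possibly $1$. Standard generators $x,y$, diamond types and fake diamonds are as in [AM1]; see also §2.

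### Previous work

For $p>3$ and $q>5$, Avitabile and Mattarei [AM1] proved:

- **(a)** At most two consecutive components are not centralized by $y$.
- **(b)** If $L_{m-1}$ and $L_m$ are two such components, then $L_m$ is a diamond with a type.
- **(c)** An isolated such component past $L_1$ is a fake diamond of type 1. Equivalently, the next component is a fake diamond of type 0.
- **(d)** Consecutive diamonds differ in degree by $q-1$, with fake diamonds suitably interpreted.

Under the same hypotheses, Avitabile, Caranti and Mattarei [ACM] state a classification, building on [AM2, Y] and earlier work. Their list consists of the regular algebras and Young's algebras $\mathcal L_{0,q}$, $\mathcal L_{1,q}$, $\mathcal N(q,r)$, $\mathcal T_{q,1}(M)$, $\mathcal T_{q,2}(M)$.

For $q=5$ there is the algebra of type $A_2$ of [CMNS], with diamonds in all degrees $\equiv\pm1\pmod 6$. Young showed that it is the only one whose *third* diamond comes too early. For $p=3$, Young found exceptional algebras $T(q,r)$ by computer, and Mattarei constructed them. I rely on [AM3, §2] for these facts.

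### New results

**Theorem 1.** *In every Nottingham algebra, each diamond past the first has a type. Assertions (a)–(d) hold, with exactly these exceptions:*

1. *For $q=5$, the algebra of type $A_2$.*
2. *For $p=3$, one algebra $H(1)$ for each $q$. Its diamonds past the first have type $-1$ and degrees $q+k(q-3)$, $k\ge0$. Only (d) fails.*

In §2 we attach to $L$ a sequence of homogeneous polynomials $P_k(s,t)$, $k\ge1$, each defined up to a nonzero scalar. The sequence determines $L$. To *reduce* a sequence means to delete each factor $s+t$ from $P_k$ and insert a factor $s$ in $P_{k+1}$ instead.

**Theorem 2.** *For each $q$, the Nottingham algebras are exactly the algebra of type $A_2$ (if $q=5$) and those given by the reductions of the following sequences.*

- $A(r,\delta)$, $\delta\in F$: $P_{br+1}=s+(b\delta-1)t$ for $b\ge0$, and $P_k=t$ otherwise.
- $N(r)$, $r>1$: $P_{br+1}=s-t$ for $b\ge0$, and $P_k=1$ otherwise.
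- $G(r)$: $P_1=s-t$, $P_{r+1}=s$, $P_{br+1}=1$ for $b\ge2$, and $P_k=t$ otherwise.
- $H(r)$, for $p=3$ only: $P_1=s^2-t^2$, $P_{br+1}=s(s^2-t^2)$ for $b\ge1$, and $P_k=1$ otherwise. Here $H(3)=A(1,1)$.
- $T(M,U,V)$. Here $M$ is an infinite-dimensional graded Lie algebra of maximal class generated by $M_1=\langle U,V\rangle$, and each $M_k$, $k\ge2$, is centralized by $U$ or $V$. We put $P_1=s-t$, and $P_k=t$ or $1$ respectively.

Theorem 1 is new for $p=3$ and for $q=5$, and so is the completeness of the list in these cases. The families $A$, $N$, $T$ and $G(1)=\mathcal L_{0,q}$ are known. The $H(r)$ are presumably Young's $T(q,r)$, and I claim no novelty for their existence. The algebras $M$ are classified in [CN].

**The algebras $G(r)$ with $r>1$ are not in the list of [ACM].** There are three comparisons to make.

- They have a genuine diamond in degree $2q-1$, unlike the $\mathcal L$, $\mathcal N$ and $\mathcal T_{q,1}$ families.
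- Their first fake diamond has type 0 in degree $(r+1)(q-1)+1$. In $\mathcal T_{q,2}(M)$ it has type 1 in a degree $\equiv1\pmod{q-1}$.
- They are not regular, since they have a genuine diamond in degree $(2r+2)(q-1)+2$.

They belong to the case $\lambda=0$, which is excluded from the uniqueness theorem of [AM2]. Thus Theorem 2 also corrects the list for $p>3$, $q>5$.

The cases $p=2$ and $q=3$ are not treated. Our method is a truncated form of the $\lambda$-bracket calculus for Lie conformal algebras [K]. The only results we quote are the existence of the $A_2$ algebra and the normalization at the start of §2.

## 2. The sequence of a Nottingham algebra

Write $zX=[z,x]$ and $zY=[z,y]$. By [CJ], some nonzero $y\in L_1$ centralizes $L_2,\dots,L_{q-2}$. One can choose $x$ so that $v=yX^{q-2}$ satisfies
$$vX^2=vY^2=0,\qquad vYX=-2vXY.$$
These conditions determine $x,y$ up to scalars. See [AM3, §2], which covers all odd $p$ and $q>3$. The derivation $X^q$ kills both generators, so $X^q=0$. Also $[[y,x],y]=0$ gives $XY^2-2YXY+Y^2X=0$.

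Put $e_1=y$. Let $h_k$ be least with $e_kX^{h_k}Y\ne0$, and set
$$w_k=e_kX^{h_k},\qquad e_{k+1}=w_kY,\qquad d_k=q-1-h_k.$$
If $h_k\ge1$, the operator identity applied to $e_kX^{h_k-1}$ gives $e_{k+1}Y=0$. By thinness, $e_{k+1}X^i$ then spans its component for $1\le i\le h_{k+1}$. Hence $1\le h_k\le q-1$ for all $k$, and there are scalars $c_k,\lambda_k$ with
$$w_kXY=c_ke_{k+1}X,\qquad w_kX^2=\lambda_ke_{k+1}X.$$
If $d_k=0$, both scalars vanish. Define
$$P_k(s,t)=s^{d_k}+c_ks^{d_k-1}(s+t).$$

Extend scalars to $F[s,t,u]/(s^q,t^q,u^q)$, and write $S=s+t+u$ and $T=t+u$. For $z\in L$ put
$$z(s)=z(X-s)^{q-1}=\sum_i zX^is^{q-1-i},\qquad E_k(s)=e_k(s).$$
Then $z(s)X=s\,z(s)$, so $[z(s),z'(X-t)]=[z(s),z'](X-s-t)$. Therefore
$$[z(s),z'(t)]=\sum_i s^{q-1-i}\,[zX^i,z'](s+t).\tag{1}$$
In particular, $[y(t),y(u)]=\frac12(t-u)E_2(T)$.

**Lemma 3.** *If $c_k=0$, then $d_{k+1}\le2$. If $c_k\neq0$, then either $d_{k+1}\le1$ or $(c_k,d_{k+1},c_{k+1})=(-\frac12,3,-2)$. All $\lambda_k$ vanish.*

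*Proof.* By induction assume $d_k\le3$. Put $c=c_k$, $c'=c_{k+1}$, $d=d_{k+1}$ and $m=\deg e_{k+2}$. Work modulo components of degree greater than $m+1$.

For $i\ge2$, the element $w_kX^iY=\lambda_ke_{k+1}X^{i-1}Y$ is a multiple of $e_{k+2}$ or has degree greater than $m$. So it and its images under powers of $X$ commute with $y(u)$. By (1),
$$[[E_k(s),y(t)],y(u)]\equiv P_k(s,t)P_{k+1}(s+t,u)E_{k+2}(S).$$
Antisymmetrizing in $t,u$ gives $\frac12(t-u)[E_k(s),E_2(T)]$. In the variables $s,t,S$, this has degree at most 1 in $t$.

Since $d\le q-2$ and $d_k\le3$, truncation by $s^q,t^q$ does not affect the terms of degree at least 2 in $t$. Put $s=1$ and
$$\Phi(z)=(1+cz)(z^d+c'Sz^{d-1}).$$
We conclude that $\Phi(z)-\Phi(1+S-z)$ has degree at most 1 in $z$, modulo $S^2$. In particular $\deg_z\Phi$ is even or equals 1.

Suppose $c=0$ and $d\ge3$. Then $\binom da=0$ in $F$ for $2\le a<d$, hence also for $a=1$. So the even number $d$ is a power of $p$, which is absurd.

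Suppose $c\ne0$ and $d\ge2$. Then $d$ is odd, and the coefficient of $z^d$ gives $c(d+1)=-2$ and $cc'=1$. For $d=3$ this is the stated case. For $d\ge5$, the coefficients of $z^2$ and $z^3$ at $S=0$ give
$$d(d-3)=0,\qquad \tbinom d3+c\tbinom{d+1}3=0.$$
If $p\nmid d$, then $p>3$ and $d\equiv3$, and the second equation reads $1-2=0$. If $p\mid d$, the coefficient of $z^2$ is $-c'S\ne0$. Both are impossible.

Finally, for $d_k\ge1$ we have $0=w_kX^{d_k+1}=\lambda_ke_{k+1}X^{d_k}$. By what we have proved, $e_{k+1}X^{q-3}\ne0$. So $\lambda_k=0$, except perhaps when $q=5$ and $d_k=3$. In that case $c_k=-2\ne-\frac12$, so $d_{k+1}\le1$ and $e_{k+1}X^3\ne0$. ∎

If $c_k\ne0$, then $w_kX,w_kY$ span a diamond. It satisfies $w_kX^2=w_kY^2=0$ and has type $c_k/(1+c_k)\in F\cup\{\infty\}$. If $c_k=0$, then $w_kX$ is central, hence zero. This is a fake diamond, of type 1 in degree $\deg w_k$, or of type 0 in degree $\deg e_{k+1}$.

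Let $\nu_k\le2$ be the exponent of $s$ in $P_k$. Then $x$ and the elements $e_kX^i$ with $i<q-\nu_k$ form a basis of $L$, and
$$[E_k(s),y(t)]=P_k(s,t)E_{k+1}(s+t).$$
So the sequence determines $L$. We rescale the $e_k$ freely, and take $P_1=s-t$.

Let $W_k$ be the span of the $e_kX^i$. Since $W_kY\subseteq W_{k+1}$, we have $[W_i,W_j]\subseteq W_{i+j}$. Taking the nonzero terms of (1) gives
$$[E_i(s),E_j(t)]=P_{i,j}(s,t)E_{i+j}(s+t).$$
Here $P_{i,j}$ is divisible by $s^{\nu_i}$, and is zero or homogeneous of degree
$$\Delta_{i,j}=(d_i+\dots+d_{i+j-1})-(d_1+\dots+d_{j-1}).$$
Antisymmetry corresponds to $P_{i,j}(s,t)=-P_{j,i}(t,s)$. The Jacobi identity for $E_i,E_j,E_1$ corresponds to the following identity $J(i,j)$, of degree $\Delta_{i,j}+d_{i+j}$:
$$P_j(t,u)P_{i,j+1}(s,T)=P_{i,j}(s,t)P_{i+j}(s+t,u)-P_i(s,u)P_{i+1,j}(s+u,t).$$
A priori these hold only after multiplication by the relevant $E_k$.

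**Lemma 4.**

1. *Antisymmetry and Jacobi identities of degree at most $q-3$ hold as polynomial identities. So does $J(i,j)$ in degree at most $2+\nu_i$. In degree at most 4, it holds after setting $S=0$.*
2. *If both terms on the right of $J(i,j)$ vanish, then $P_{i,j+1}=0$.*
3. *If $[E_i(s),E_j(t)]=R(s,t)E_{i+j}(s+t)$, then $R\in(t^{\nu_j},(s+t)^{q-2})$.*

*Proof.* The annihilator of $E_k(S)$ is generated by $S^{q-\nu_k}$. So in degree less than $q$, the difference of the two sides of an identity is divisible by $S^{q-2}$. For $J(i,j)$ it is also divisible by $s^{\nu_i}$. This proves 1.

For 2, use the variables $s,T,u$, in which $P_j(T-u,u)$ has a nonzero constant leading coefficient in $u$. For 3, reduce modulo $t^{\nu_j}$, which divides $E_j(t)$. ∎

Define $Q(P,P')$ by
$$(t-u)\,Q(P,P')(s,T)=P(s,t)P'(s+t,u)-P(s,u)P'(s+u,t).$$
Put $C=s^2(s+2t)$, the cubic allowed by Lemma 3. Direct expansion gives $Q(sP,P')=sQ(P,P')$ and
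$$\begin{aligned}
Q(\alpha s+\beta t+\gamma,\ \alpha's+\beta't+\gamma')&=(\alpha s+\gamma)(\alpha'-\beta')+\beta\bigl(\alpha'(s+t)+\gamma'\bigr),\\
Q(1,\ s(\alpha s+\beta t))&=(2\alpha-\beta)s+\alpha t,\\
Q(s-t,\ C)&=-t^2(2s+t).
\end{aligned}\tag{2}$$
Write $Q_k=Q(P_k,P_{k+1})$. Comparing coefficients of $t$ in the variables $s,t,T$ shows that $[E_k(s),E_2(T)]=Q_k(s,T)E_{k+2}(S)$. If no cubic occurs, then $P_{k,2}=Q_k$ by Lemma 4(1).

## 3. Proof of Theorem 1

We have seen that every diamond past the first has a type.

Suppose no cubic occurs. Then all $h_k\ge2$, which gives (a)–(c). Moreover $\deg e_{k+2}-\deg e_{k+1}=q-d_{k+1}$. If $d_{k+1}=0$, the later of the two diamonds is fake. If $d_{k+1}=2$, the earlier one is fake. Reading that diamond as type 1 gives (d).

Now let $P_N=C$ be the first cubic, and suppose $N\ge3$. Then $P_{N-1}=s^a(s-t)$. Write $(s+t)^aP_{N-2}=s^bR$, where $b\le2$ and either $R=1$ or $R=\alpha s+\beta t$ with $\beta\ne0$. The Jacobi identity gives $P_2(t,u)[E_{N-2}(s),E_3(T)]=KE_{N+1}(S)$, where
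$$K=s^b\bigl(Q(R,s-t)(s,t)\,(S-u)^2(S+u)-R(s,u)\,t^2(t-2S)\bigr).$$
In the variables $s,u,S$, the left side has degree at most 1 in $u$. The coefficient of $u^3$ in $K$ is $3s^b$ if $R=1$, and $s^b(3(\alpha+\beta)s+\beta S)$ otherwise. It must lie in $(s^q,S^{q-2})$, so $R=1$ and $p=3$.

Then $q\ge9$, so $K=P_2(t,u)P_{N-2,3}(s,T)$ as polynomials. At $t=-u$ the right side is a scalar multiple of a monomial, whereas $K=2s^{b+2}(s-u)$. This contradiction shows that $N=2$.

Thus $\nu_2=2$, and every $Q_k$ lies in $(t^2,(s+t)^{q-2})$. If $P_k=C$ is followed by $1$ or by $\alpha s+\beta t$, then
$$Q_k=2s^2\quad\text{or}\quad Q_k=s^2\bigl((3\alpha-\beta)s+2\alpha t\bigr).$$
For $q\ge7$ neither is possible. So all $P_k$ with $k\ge2$ equal $C$. Lemma 3 forces $-2=-\frac12$, so $p=3$, and this is the sequence of $H(1)$, constructed in §4.

For $q=5$, the term after $C$ is not cubic, and the same condition forces it to be $s-t$. The following term is $C$, since otherwise the corresponding $Q_k$ is nonzero of degree at most 1. So there is at most one such algebra. The $A_2$ algebra violates (a), so it is that one. ∎

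## 4. Existence

Suppose we have polynomials $P_{i,j}$ for which the rule
$$[v_i(s),v_j(t)]=P_{i,j}(s,t)v_{i+j}(s+t)\tag{3}$$
satisfies antisymmetry and the Jacobi identity formally. Suppose also that $(P_{k,1})$ is one of the sequences in Theorem 2.

Comparing coefficients modulo $s^q,t^q$ makes $\bigoplus_k v_kF[X]/(X^q)$ a Lie algebra with derivation $X$. Adjoin $x$ acting as $X$, and put $y=v_1$. Put $e_k=v_kX$ if $k>1$ and $s+t$ divides $P_{k-1,1}$, and $e_k=v_k$ otherwise. Then $[E_k(s),y(t)]=P_kE_{k+1}(s+t)$ for the reduced sequence $(P_k)$.

The coefficient of $t^{q-1}$ shows that $Y$ acts as in §2. In the subalgebra generated by $x,y$, the elements $e_kX^i$ with $i\ge q-\nu_k$ therefore span an ideal. The quotient has the basis and relations of §2, with all $h_k\ge2$. It is thus thin, with the required sequence.

It remains to produce the rules (3). For $T(M,U,V)$, take $v_1(s)=U+sV$ and let $v_k(s)$ be a fixed generator of $M_k$ for $k\ge2$.

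For the other families, let $\mathbb K\supseteq F$ be an infinite field. Let $\mathcal O$ be the commutative $\mathbb K$-algebra with basis $\xi^{(a)}e^{\lambda\eta}$, where $0\le a<r$ and $\lambda\in\mathbb K$. Here the $\xi^{(a)}$ are divided powers and the $e^{\lambda\eta}$ are formal exponentials. In $\mathcal O[\tau]$ put
$$v_k(\lambda)=\xi^{(a)}\tau^be^{\lambda\eta}\quad(k=br+1-a\ge1),\qquad \zeta=\xi^{(r-1)}.$$
As $\mathbb K$ is infinite, a Lie bracket of the form (3) on these elements yields the required polynomial identities.

The bracket $D_1f\cdot D_2g-D_2f\cdot D_1g$ is a Lie bracket whenever $D_1$ is a derivation, $D_2$ is a derivation plus a multiplication operator, and they commute. Use the following pairs.

| Family | $D_1$ | $D_2$ |
|---|---|---|
| $A(r,\delta)$ | $\partial_\eta$ | $\partial_\xi+\zeta\tau(1-\delta\tau\partial_\tau)$ |
| $N(r)$ | $\partial_\xi+\zeta\tau\partial_\eta$ | $1$ |
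| $H(r)$, $p=3$ | $\partial_\xi+\zeta\tau\partial_\eta^3$ | $\partial_\eta$ |

The first two rows give the stated sequences. The third gives $P_{k,1}=st(s^2-t^2)$ for $k\equiv1\pmod r$, and $t$ otherwise. Replacing $v_1(s)$ by $v_1(s)/s$ gives $H(r)$.

### The new family $G(r)$

Put $\{f,g\}=f_\eta g_\xi-f_\xi g_\eta$. On $B=\bigoplus_{b\ge1}\mathcal O\tau^b$ define an antisymmetric bracket by
$$[f\tau,g\tau]=\{f,g\}\tau^2,\qquad [f\tau^b,g\tau]=fg_\xi\tau^{b+1},\qquad[f\tau^b,g\tau^c]=0\qquad(b,c\ge2).$$
The Jacobi identity reduces to $\sum_{\rm cyc}\{f,g\}h_\xi=0$ and $fg_\xi h_\xi=fh_\xi g_\xi$, which both hold.

For $h$ in the span of the $e^{\lambda\eta}$, write $h'=h_\eta$. Let $y_h$ act on the right of $B$ by
$$f\tau\mapsto-h'f_\xi\tau+h\zeta f_\eta\tau^2,\qquad f\tau^b\mapsto-h'f_\xi\tau^b+h\zeta f\tau^{b+1}\quad(b\ge2).$$
The first summand is a derivation of $B$, because it is $f\mapsto\{f,h\}$ and commutes with $\partial_\xi$. The second is a derivation because
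$$h\zeta\{f,g\}=(h\zeta f_\eta)g_\xi-(h\zeta g_\eta)f_\xi,\qquad h\zeta(fg_\xi)=(h\zeta f)g_\xi.$$

With $w=h'k-hk'$, the commutator $y_hy_k-y_ky_h$ acts by
$$f\tau\mapsto(w\zeta_\xi f_\eta-w'\zeta f_\xi)\tau^2,\qquad f\tau^b\mapsto w\zeta_\xi f\tau^{b+1}.$$
This is right multiplication by $w\zeta\tau$ in $B$. Adjoin the symbols $y_h$, linear in $h$, and define $[y_h,y_k]=w\zeta\tau$. The remaining Jacobi identity, for $y_h,y_k,y_l$, follows from
$$\sum_{\rm cyc}(h'k-hk')l'=0=\sum_{\rm cyc}(h''k-hk'')l.$$
Now take $v_1(\lambda)=y_{e^{\lambda\eta}}$ and keep the other $v_k$. Up to signs, this gives the sequence $G(r)$.

## 5. Tools for the classification

From now on no cubic occurs. Each $P_k$ is $1$, a linear form $\ell$ not proportional to $s+t$, or $s\ell$. The last occurs only after a power of $s$, including $1$. For $\ell=\alpha s+\beta t$ we write $\kappa=\alpha-\beta$, so that $\ell(s+t,u)=\alpha S-\kappa u$. Primed letters are used likewise.

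If $k>1$ and $s\mid P_k$, we may *shift at $k$* by formally replacing $E_k(s)$ with $E_k(s)/s$. This divides $P_{k,j}$ by $s$, divides $P_{i,k}$ by $t$, and multiplies $P_{i,k-i}$ by $s+t$. The identities keep their form.

By Lemma 4(1), $J(i,j)$ is valid if it has degree at most 2 after shifting and the index $j$ is not shifted. **This covers every use below unless stated otherwise.** When determining a term $P_N$, we may also represent $P_N=1$ by $s+t$. This merely multiplies the identities $J(N-j,j)$ by $S$.

Call $P_i,\dots,P_{i+l-1}$ the *window* of $P_{i,l}$.

**Lemma 5.** *Let $\omega\in\{1,t\}$, suppose $P_k=\omega$ for $2\le k<n$, and let $2\le l\le n$. If the window of $P_{i,l}$ contains only $\omega$, then $P_{i,l}=0$. If its only other term is $P_m$, with $m=i+a$, then, within the range of validity of $J$,*
$$P_{m-a,l}=(-1)^a\Bigl(\tbinom{l-2}{a}P_{m,2}-\tbinom{l-2}{a-1}P_{m-1,2}\Bigr).$$

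*Proof.* In the first case, the iterated bracket of $E_i(s)$ with $y(t_1),\dots,y(t_l)$ is symmetric in the $t_j$. So $[W_i,W_l]=0$.

For the second case use induction on $l$. Each nonzero term of $J(i,l-1)$ contains the factor $\omega$, evaluated as $1$ or $u$. Cancel it and put $u=0$. This gives Pascal's recursion $P_{i,l}=P_{i,l-1}-P_{i+1,l-1}$. ∎

**Lemma 6.** *Suppose two Nottingham algebras share $P_1,\dots,P_{N-1}$, none divisible by $t$, and that $J(i,j)$ is valid in both for $i+j\le N$. If both terms $P_N$ have degree less than $D=d_1+\dots+d_{N-1}$, they are proportional.*

*Proof.* By $J$, the algebras share all $P_{i,j}$ with $i+j\le N$. Put $g_j(t)=P_{N+1-j,j}(1-t,t)$. Setting $u=0$ and $s=1-t$ in $J(N-j,j)$ gives
$$P_j(t,0)g_{j+1}(t)=P_{N-j,j}(1-t,t)g_1(0)-P_{N-j}(1-t,0)g_j(t).$$
This system is linear in $(g_j)$. Take a nontrivial combination of the two solutions with $g_1(0)=0$. Iterating gives $t^Dg_N=\pm(1-t)^Dg_1$. Hence $t^D\mid g_1$, so $g_1=0$. Neither $P_N$ is divisible by $s+t$, so they are proportional. ∎

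**Lemma 7.** *Suppose $P_1,\dots,P_{2r+1}$ agree with $G(r)$, but $d_{2r+2}=2$. Then the first $2r+2$ terms of $G(r)$ do not occur as a later block, even with the first term multiplied by $s$.*

*Proof.* Suppose the block starts at $i$. The identities $J(\cdot,j)$ with $j\le2r+1$ compute $P_{i,2r+2}$ from the block exactly as they compute $P_{1,2r+2}$ in $G(r)$. They have degree at most 2, apart from the possible factor $s$.

In $G(r)$, antisymmetry gives $P_{1,2r+2}=-s$, or $-1$ if $r=1$. So $P_{i,2r+2}$ has degree at most 2 and is not divisible by $t$. This contradicts Lemma 4(3), since $\nu_{2r+2}\ge1$. ∎

**Lemma 8.** *If $P_k\in\{1,t\}$ for all $k\ge2$, then $L$ is some $T(M,U,V)$.*

*Proof.* By (2), $J$ and Lemma 4(2), all $P_{i,j}$ with $i,j\ge2$ are constants. Define $M$ on a basis $U,V,m_2,m_3,\dots$ by
$$[V,U]=m_2,\qquad[m_k,U+tV]=P_km_{k+1},\qquad[m_i,m_j]=P_{i,j}m_{i+j}.$$
The nontrivial antisymmetry and Jacobi identities of $L$ have degree at most 2. Their coefficients are the corresponding identities for $M$. ∎

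## 6. Completeness of the list

### 6.1 The case $P_2=t$

Suppose $P_{m-1}=t$, possibly after a shift, and $P_m\ne t$. Then $P_m$ is $1$ or $s+\mu t$, and $Q_{m-1}$ is $1$ or $s+t$ respectively. The identity $J(m-1,2)$ reads
$$uP_{m-1,3}(s,T)=Q_{m-1}(s,t)P_{m+1}(s+t,u)-uQ_m(s+u,t).$$
If $P_m=s$ and $P_{m+1}=s\ell$, the unshifted degree is at most 4, so we may put $S=0$. The right side becomes $-\kappa u(t^2+u^2)$, which is not a multiple of $uT^2$. In all other cases, putting $u=0$ gives $t\mid P_{m+1}$.

So either $P_{m+1}=t$ or $(P_m,P_{m+1})=(1,st)$. Shift every such pair to $(s+t,t)$. From $P_2$ onwards, the sequence now consists of terms $t$ and isolated terms $1$ or $s+\mu t$.

By Lemma 8 we may assume that some $s+\mu t$ occurs after $P_2$. Let $n\ge3$ be the first index with $P_n\ne t$. For windows as in Lemma 5,
$$P_{m-a,l}=(-1)^{a+1}\tbinom{l-1}a\qquad\text{if }P_m=1,\tag{4}$$
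$$P_{m-a,l}=(-1)^{a+1}\Bigl(\tbinom{l-1}as+\tbinom{l-2}{a-1}t\Bigr)\qquad\text{if }P_m=s+\mu t.\tag{5}$$

**Step 1. If $m\ge n$ and $P_m=s+\mu t$, then $P_k=t$ for $m<k<m+n-1$.**

Otherwise let $P_{m+g}$ be the next term different from $t$, with $2\le g\le n-2$. Then $J(m-1,g+1)$ at $u=0$ gives $(gs+t)P_{m+g}(s+t,0)=0$, which is false.

**Step 2. $P_n\ne1$.**

Suppose $P_n=1$. By (4), antisymmetry for $P_{2,n-1}$ and $P_{2,n}$ shows that $n$ is even and $p\mid n$. Let $m>n$ be first with $P_m=s+\mu t$. Let $P_{m-g}$ be the last term $1$ before it.

If $g\le n-2$, then $J(m-g,g+1)$ at $u=0$ gives $P_{m-g+1,g+1}=0$. But by (5) this polynomial is $\pm(gs+(g-1)t)$.

If $g\ge n-1$, then $J(m+2-n,n)$ and Step 1 show that
$$u\bigl(P_{m+2-n,n}(s,t)-P_{m+3-n,n}(s+u,t)\bigr)$$
depends only on $s$ and $T$. So it vanishes. But by (5) the two coefficients of $t$ are $-(n-2)=2$ and $\binom{n-2}2=3$.

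**Step 3. $r=n-1$ is a power of $p$.**

By Step 1, formula (5) applies to $P_{n,l}$ and $P_{l,n}$ for $2\le l<n$. It gives $P_{n,l}=-s$, so $P_{l,n}=t$, and hence $\binom{n-1}{n-l}=0$. This proves the claim, and $r\ge3$. Write $P_n=s+(\delta-1)t$.

**Step 4. If $m\ge n$ and $P_m=s+\mu t$, then either $P_{m+r}=s+(\mu+\delta)t$, or $\mu+\delta=1$ and $P_{m+r}=1$.**

Write $P_{m+r}=\alpha s+\beta t$, representing $1$ by $s+t$. Lemma 5 gives
$$P_{m,r}=-s,\qquad P_{m+1,r}=-\alpha(s+t),\qquad P_{m-1,r+1}=t.$$
So $J(m,r)$ gives $P_{m,r+1}=\kappa s+\alpha\mu(s+t)$. Then $J(m-1,r+1)$ reads
$$(t+(\delta-1)u)P_{m-1,r+2}(s,T)=S\bigl(\alpha t-(\kappa+\alpha\mu)u\bigr).$$
Hence $\beta=\alpha(\mu+\delta)$, as claimed.

If the second alternative never occurs, $L=A(r,\delta)$. At its first occurrence, the actual value of $P_{m,r+1}$ is $\mu$, and $P_{m+1,r+1}=0$ by (4). The right side of $J(m,r+1)$ is then $\mu u$. This forces $\mu=0$, so $\delta=1$. Lemma 7 now forces $m=r+1$. Thus the first $2r+2$ terms agree with $G(r)$.

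**Step 5. In that case $L=G(r)$.**

Suppose the sequences agree before $P_N$, where $N\ge2r+3$. If $N\not\equiv1\pmod r$, then $P_{N-r,r}=\pm\binom{r-1}a\ne0$ by (4). So $J(N-r,r)$ at $u=0$ gives $P_N=t$.

If $N\equiv1\pmod r$, put $m=N-r$ and write $P_N=\alpha s+\beta t$ as in Step 4. Now $P_m=1$, $P_{m,r}=-1$ and $P_{m-1,r+1}=0$. The identities $J(m,r)$ and $J(m-1,r+1)$ give
$$P_{m,r+1}=\kappa,\qquad tP_{m-1,r+2}(s,T)=-\kappa u.$$
So $\kappa=0$, and $P_N$ is $1$ or $s+t$.

Suppose $P_N=s+t$. Then $P_{N+r}=s+2t$ by Step 4. Step 1 and (5) give $P_{m+1,r+1}=P_{N+2,r+1}=t$, and $J(m,r+1)$ gives $P_{m,r+2}=-1$. Thus
$$[[W_m,W_{r+2}],W_{r+1}]\ne0.$$
But $P_{m,r+1}=0$, and $P_{r+2,r+1}=0$ by (4). This contradicts the Jacobi identity, so $P_N=1$.

### 6.2 The case $P_2=P_3=1$

**Lemma 9.** *If $P_{m-2}=P_{m-1}=1\ne P_m$, then $P_m$ is linear, $P_{m+1}=1$, and $d_{m+2}\le1$.*

*Proof.* By $J(m-2,2)$, the polynomial $Q_{m-1}(s+u,t)$ depends only on $s,T$. By (2) this excludes $d_m=2$. So $P_m=\alpha s+\beta t$ and $Q_{m-1}=\kappa\ne0$.

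Since $Q_2=0$, we have $[W_2,W_2]=0$. Hence $\kappa Q_{m+1}(s+t,u)$, of degree at most 2, is symmetric in $t,u$. Therefore
$$Q_{m+1}\text{ is a polynomial in }s+t.\tag{6}$$
By (2) this excludes $d_{m+2}=2$.

If $P_{m+1}=s\ell'$, the right side of $J(m-1,2)$ at $S=0$ is a nonzero multiple of $u^2-t^2$. This is impossible.

Suppose $P_{m+1}=\alpha's+\beta't$. Comparing the coefficients of $t$ and $u$ in $J(m-1,2)$ gives $(2\alpha-\beta)\kappa'=0$. So $P_m=s+2t$.

If $P_{m+2}$ were linear, (6) would give $\alpha'=0$. The right side of $J(m,2)$ at $S=0$ would then be a nonzero multiple of $uT$, which is impossible. So $P_{m+2}=1$, and $J(m,2)$ forces $P_{m+1}=s-t$. The identities $J$ now give
$$P_{m-2,3}=1,\qquad P_{m-1,3}=-5s-3t,\qquad P_{m,3}=5s+2t,$$
$$P_{m-2,4}=6s+4t,\qquad P_{m-1,4}=-10s-5t,$$
$$P_4(t,u)P_{m-2,5}(s,T)=16s+9t+10u.$$
If $P_4=1$ this requires $9=10$. Otherwise it requires $16=0$. Hence $P_{m+1}=1$. ∎

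By Lemma 8 we may let $n\ge4$ be the first index with $P_n\ne1$. For $P_m=\alpha s+\beta t$ as in Lemma 9, Lemma 5 reads
$$P_{m-a,l}=(-1)^a\Bigl(\beta\tbinom{l-2}a-\kappa\tbinom{l-2}{a-1}\Bigr).\tag{7}$$
Let $P_{m+g}=\alpha's+\beta't$ be the next term different from $1$. It is linear by Lemma 9, and $g\ge2$. Put $g=\infty$ if there is none.

If $g<n$, then $P_{m,g}=\beta$ and $P_{m+1,g}=(-1)^g\kappa'$. So $J(m,g)$ gives
$$(\beta=0\text{ or }g\text{ is odd}),\qquad P_{m,g+1}=\beta\alpha'(s+t)-(-1)^g\kappa'\alpha s.\tag{8}$$
If moreover $g$ is odd, Lemma 9 and (7) give
$$P_{m+g+1}=1,\qquad P_{m+1,g+1}=\alpha'-g\kappa'.\tag{9}$$

**Subcase $P_n=t$.** We show that $P_m=t$ implies $g\ge3$ and $P_{m+g}=t$. Induction and Lemma 8 then finish this subcase. By (8), $g$ is odd if $g<n$, so $g\ge3$.

- If $g\le n-2$, the right side of $J(m-1,g+1)$ is $-g(\alpha'S-\kappa'u)-\alpha'S$, so $p\mid g$. The right side of $J(m,g+1)$ is then $\alpha'(S-2u)$, so $\alpha'=0$.
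- If $g=n-1$, then $J(m,n)$ at $u=0$ gives $\alpha'(s+t)=0$.
- If $g\ge n$, the same identity gives $t\mid P_{m+n}$. So $g=n$ and $P_{m+g}=t$.

**Subcase $P_n=\alpha s+\beta t$ with $\alpha\ne0$.** Take $m=n$, scale so that $\kappa=2$, and put $k=n-1$. We show that $k$ is a power of $p$.

Antisymmetry for $P_{2,n-1}$ shows that $k$ is odd. For $2\le l\le\min(g,n)$, the equality $P_{l,n}=-P_{n,l}$ reads
$$(-1)^l\Bigl(\beta\tbinom{n-2}{l-2}-2\tbinom{n-2}{l-1}\Bigr)=-\beta.$$
The case $l=2$ gives $\beta=k-1$ and $\alpha=k+1$. Subtracting consecutive equations gives
$$(k-1)\tbinom k{l-1}=2\tbinom kl\qquad(2\le l<\min(g,n)).\tag{10}$$
If $g\ge n$, then $\beta=P_{n,n}=0$, contradicting (10) for $l=k$. So $g\le k$.

Starting from (8), apply $J(n-a,g+a)$ for $a=1,\dots,k-g$. Inductively,
$$P_{n-a+1,g+a}\equiv(-1)^{g+a}\kappa'\alpha s\pmod{s+t}.$$
In the variables $s,S,u$, the coefficient of $u$ then gives $(-1)^aP_{n-a,g+a}=(-1)^{g+1}\alpha$. Substituting (7) and subtracting consecutive equations, we get
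$$\beta\tbinom{g+a-3}a=2\tbinom{g+a-3}{a-1}\qquad(2\le a\le k-g).\tag{11}$$

*Suppose $g=2$.* Then $\beta=0$ by (8), so $k\ge7$. Equation (11) fails for $a=2$.

*Suppose $g=3$.* Then (11) reads $\beta=2a$, so $k$ is $3$ or $5$.

- Let $k=3$. Antisymmetry of $P_{4,4}=2\alpha'(s+t)+4\kappa's$ gives $\alpha'=-\kappa'\ne0$. By (9), $P_{5,4}=4\alpha'=-P_{4,5}$. Now $J(4,4)$ gives $18\alpha'(s-t)=0$. So $p=3$ and $k=p$.
- Let $k=5$. Then $p\ne3$, since $\alpha=6\ne0$. We have $P_{5,4}=-6$, $P_{6,4}=4\alpha'(s+t)+6\kappa's$ and $P_{7,4}=\alpha'-3\kappa'$. The identity $J(6,4)$ gives $3\kappa'=2\alpha'$, and $J(5,4)$ gives $P_{5,5}=-10\alpha'(s+t)-6\kappa's$. Antisymmetry gives $24\alpha'=0$. So $\kappa'=0$, a contradiction.

*Suppose $g\ge4$.* Equation (10) for $l=3$ says $\binom{k+1}3=0$. As $\alpha\neq0$, we get $k\equiv0$ or $1\pmod p$. Let $r$ be the largest power of $p$ dividing $k$ or $k-1$, respectively.

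In both cases (10) gives $\binom kl=0$ for $2\le l<g$. By Lucas' theorem $\binom kr\ne0$, so $g\le r$. If $k\ne r$, then $k\ge2r+1$, because $k$ is odd. Then (11) for $a=r$ gives $\beta=0$, and for $a=r+1$ it gives $2=0$. So $k=r$.

Thus $n=r+1$ and $P_n=s-t$. Suppose $L$ agrees with $N(r)$ before $P_N$, where $N>n$. Lemma 9 gives $d_N\le1$. Also $\Delta_{i,j}\le1$ for $i+j\le N$, since any $r$ consecutive degrees in $N(r)$ sum to 1. So Lemma 6 applies, with $D\ge2$. By induction, $L=N(r)$.

### 6.3 The case $P_2=s$, $P_3=P_4=1$

If all later terms are $1$, then $L=G(1)$. Otherwise let $n\ge5$ be first with $P_n\ne1$.

By Lemma 4(3), $t\mid Q_k$ whenever $\deg Q_k\le q-3$. By (2), this forces successively $P_n=s(s+2t)$, then $P_{n+1}=s+3t$, and, if $p\ne3$, $P_{n+2}=s+4t$. For $p\ne3$ we then compute
$$Q_{n-1}=t,\qquad Q_n=2st,\qquad Q_{n+1}=3t,$$
$$P_{n-2,3}=-1,\qquad P_{n-1,3}=t-s,\qquad P_{n,3}=s(2t-s),$$
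$$P_{n-2,4}=-2t,\qquad P_{n-1,4}=t^2-2st.$$
Here $J(n,2)$ has degree 3, and is valid since $\nu_n=1$. Now $J(n-2,4)$ gives $P_{n-2,5}(s,T)=-3t(t+2u)$, which is impossible.

So $p=3$ and $q\ge9$, and all identities of degree at most 6 are valid. By (2), the next term $P_{n+g}\ne1$ after $P_{n+1}=s$, if there is one, equals $s(s-t)$.

Shift at $2$ and at $n+1$. Then $P_2=P_{n+1}=1$, $P_{n-1,2}=s+t$ and $P_{n,2}=-s$. So Lemma 5 gives formula (5) for $m=n$.

If $g\le n-2$, then $J(n-1,g+1)$ at $S=1$ expresses
$$\bigl(g(1-u)+(1-g)t\bigr)(1-u^2)$$
as a polynomial in $t+u$ plus a polynomial in $t$. The operator $\partial_u(\partial_t-\partial_u)$ kills every such sum. But it sends this expression to $2g+2(1-g)(t-u)\ne0$. So $g\ge n-1$. The argument of Step 3 in §6.1 now shows that $r=n-1$ is a power of 3.

Undo the shifts. The first $n$ terms agree with the reduced sequence of $H(r)$. In that sequence, any $r$ consecutive degrees sum to at most 3, and the first $br$ sum to at least $3b-1$. Hence $\Delta_{i,j}\le4$. The identities needed in Lemma 6 therefore have degree at most 6, and $D\ge4$. By induction, $L=H(r)$.

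### 6.4 The remaining cases

If $P_2=1$, then $P_3$ is not linear, since $P_{2,2}$ would be a nonzero constant. So either $P_2=s+\rho t$ with $\rho\ne1$, or $P_2=1$ and $d_3=2$. In the latter case put $\rho=1$. Set $\delta=\rho+1$.

Suppose $L$ agrees with the reduced sequence of $A(1,\delta)$ before $P_N$, where $N\ge3$. Shift at all quadratic terms before $P_N$. Put
$$\mu=(N-3)\delta-1,\qquad\mu'=\mu+\delta.$$
Let $K$ be the right side of $J(N-2,2)$. For $\rho\ne1$, it is $t+\rho u$ times a polynomial in $s,T$. For $\rho=1$, it is a polynomial in $s,T$, and Lemma 4(3) makes it divisible by $T$ if the unshifted degree is at most $q-3$.

**(i) Suppose $\mu'=0$ and $P_N=s\ell$.** The unshifted degree is at most 4, so we may put $S=0$. Then
$$K=\kappa\bigl(t^3+(\rho+2)t^2u-tu^2+\rho u^3\bigr).$$
This must be a multiple of $(t+\rho u)(t+u)^2$, which forces $\delta=0$. But then $\mu'=-1$, a contradiction.

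**(ii) Suppose $\mu'=1$ and $d_N\le1$.** Then $\delta\ne0$, $P_{N-2}=s-\rho t$ and $P_{N-1}=1$. Write $P_N=\alpha s+\beta t$, representing $1$ by $s+t$. We have
$$K=-\rho\bigl(\alpha(s+t)+\beta u\bigr)-\kappa(s-\rho u).$$
The coefficient of $s$ vanishes, so $\kappa=-\rho\alpha$ and $\alpha\ne0$. Then $K=-\rho\alpha(t+(1+2\rho)u)$, which forces $\rho\delta=0$.

So $\rho=0$, and the last four terms are $s-t,\ s,\ 1,\ 1$. For $N=4$ this is §6.3. For $N>4$ it contradicts Lemma 7.

**(iii) In all other cases**, shift at $N$ if $d_N=2$. Then $P_{N-2}=s+\mu t$, $P_{N-1}=s+\mu't$ and $P_N=\alpha s+\beta t$, again representing $1$ by $s+t$. We have
$$K=(\mu t-\rho s)(\alpha S-\kappa u)-(s+\mu u)\bigl(\kappa(s+u)+\mu'\alpha S\bigr).$$
The coefficient of $s^2$ is $\theta=\beta-(\mu'+\delta)\alpha$. If $\rho\ne1$, it vanishes.

If $\rho=1$, the coefficients of $t^2$ and $u^2$ agree, which gives $\mu\theta=0$. If also $\mu=0$, the index $N-2$ can be shifted only when $\mu-\delta=1$, that is, when $p=3$. So the unshifted degree is at most $q-3$. Hence $T\mid K$, and again $\theta=0$.

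Thus $P_N$ agrees with $A(1,\delta)$, and by induction $L=A(1,\delta)$.

Sections 6.1–6.4 cover all sequences without cubics. Together with §§3 and 4, this proves Theorem 2. ∎

## References

- **[ACM]** M. Avitabile, A. Caranti, S. Mattarei, *Classification of Nottingham algebras*, arXiv:2603.03982.
- **[AM1]** M. Avitabile, S. Mattarei, *Diamond distances in Nottingham algebras*, arXiv:2011.05491.
- **[AM2]** M. Avitabile, S. Mattarei, *The earliest diamond of finite type in Nottingham algebras*, J. Lie Theory 32 (2022), 771–796.
- **[AM3]** M. Avitabile, S. Mattarei, *Thin loop algebras of Albert–Zassenhaus algebras*, J. Algebra 315 (2007); arXiv:math/0610404.
- **[CJ]** A. Caranti, G. Jurman, *Quotients of maximal class of thin Lie algebras. The odd characteristic case*, Comm. Algebra 27 (1999).
- **[CMNS]** A. Caranti, S. Mattarei, M. F. Newman, C. M. Scoppola, *Thin groups of prime-power order and thin Lie algebras*, Quart. J. Math. Oxford 47 (1996).
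- **[CN]** A. Caranti, M. F. Newman, *Graded Lie algebras of maximal class II*, J. Algebra 229 (2000).
- **[K]** V. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998.
- **[Y]** D. S. Young, *Thin Lie algebras with long second chains*, PhD thesis, 2001.
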